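\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\E{{\mathbb E}}
\def\eps{\varepsilon}

\title{Random signs and the four-genus of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Baader, Kjuchukova, Lewark, Misev and Ray: on average, the smooth four-genus of a large two-bridge knot is a vanishing fraction of its Seifert genus. The 4-genus is estimated by averaging over the signs of the twist regions alone.
\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ bounds smooth orientable surfaces both in $S^3$ and in $D^4$. The least possible genera are the Seifert genus $g(K)$ and the 4-genus $g_4(K)\leq g(K)$. For 2-bridge knots, the former can be read off a diagram. No formula is known for the latter, although Lisca determined when it vanishes~\cite{Li}. Its typical size is more accessible. For $n\geq2$, let $\left\langle\frac{g_4}{g}\right\rangle_n$ be the mean of $g_4(K)/g(K)$ over the 2-bridge knots whose 4-plat diagram with even twist regions has $2n$ crossings. The following result is due to Baader, Kjuchukova, Lewark, Misev and Ray~\cite{BKLMR}.

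\begin{theorem}\label{thm}
$$\lim_{n\to\infty}\left\langle\frac{g_4}{g}\right\rangle_n=0.$$
\end{theorem}

Their idea, which we keep, is to cut the knot into a connected sum of short knots and to cancel summands against their mirror images. They carry it out in four steps. Knots of small genus are discarded with the local limit theorem, one cobordism removes the long twist regions, a second one creates the summands, and the summands are treated as a random walk on a lattice of large rank. Cohen, Lowrance, Madras and Raanes~\cite{CLMR} adapted the cobordism and the random walk to 2-bridge knots of crossing number~$c$, and bounded their average 4-genus by $9.75\,c/\log c$.

Three changes shorten the argument. First, we space the cuts by counting crossings rather than twist regions. Long twist regions then disappear by themselves, so one cobordism and one parameter suffice. Second, we freeze the summands and toss a coin to decide whether each is mirrored. This is the symmetrisation trick of probability theory (see~\cite{LT}). It removes the need to know how the summands are distributed, or how they depend on each other. Third, we average $1/g$ rather than~$g$, which replaces the limit theorem by the binomial formula. The resulting proof occupies Sections~2 and~3 and gives the rate $O(1/\log n)$. Section~4 is a supplement, in which the knots are ordered by crossing number instead.

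A \emph{word} is a sequence $w=(b_1,\ldots,b_{2m})$ of non-zero integers, of even length. Its \emph{weight} is $|w|=|b_1|+\ldots+|b_{2m}|$. Let $K_w$ be the knot with Conway diagram $C(2b_1,-2b_2,\ldots,2b_{2m-1},-2b_{2m})$. This diagram has $2|w|$ crossings, and the empty word stands for the unknot. We use three classical facts (see Chapter~12 in~\cite{BZ}, Chapter~2 in~\cite{Ka}, and~\cite{HT}):
\begin{enumerate}
\item each 2-bridge knot is $K_w$ for a word $w$ that is unique up to reversing the order of its letters;
\item $K_w$ is invertible, and its mirror image is $K_{-w}$;
\item $g(K_w)=m$, and $K_w$ bounds a linear plumbing $\Sigma_w$ of unknotted annuli with $b_1,\ldots,b_{2m}$ full twists.
\end{enumerate}
To draw $\Sigma_w$, take a long rectangle whose upper edge lies on the $x$-axis, and attach $2m$ thin bands to that edge. The $j$-th band is a semicircular arch with feet at $x=2j$ and $x=2j+3$. It carries $b_j$ full twists and passes over the next band.

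Theorem~\ref{thm} is obtained by multiplying the following two estimates, which hold for all integers $n\geq2$ and $L\geq1$.

\begin{lemma}\label{lem-1}
The mean of $1/g(K_w)$ over all words of weight $n$ is at most $3/n$.
\end{lemma}

\begin{lemma}\label{lem-2}
Fix a word $(b_1,\ldots,b_{2m})$ of weight $n$. The mean of $g_4(K_w)$ over the $4^m$ words $w=(\pm b_1,\ldots,\pm b_{2m})$ is at most
$$\frac nL+L\,3^L\sqrt n.$$
\end{lemma}

\section{Proof of Lemma~\ref{lem-1}: Reciprocal Seifert genus}

There are $4^m\binom{n-1}{2m-1}$ words of weight $n$ and length $2m$. By the binomial formula, the number of words of weight $n\geq1$ is
$$N_n=\sum_{m\geq1}4^m\binom{n-1}{2m-1}=3^{n-1}+(-1)^n.$$
Fact~(3) and the identity $\frac nm\binom{n-1}{2m-1}=2\binom n{2m}$ give
$$\sum_{|w|=n}\frac n{g(K_w)}=2\sum_{m\geq1}4^m\binom n{2m}=3^n+(-1)^n-2\leq3N_n,$$
which is Lemma~\ref{lem-1}.

Let us deduce Theorem~\ref{thm} from the two lemmas. By~(1), each knot comes from one or two words, so the mean of $g_4/g$ over knots is at most twice its mean over words. Since $g(K_w)$ does not depend on the signs of the letters, we can average over the signs first, by Lemma~\ref{lem-2}, and then apply Lemma~\ref{lem-1}:
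$$\left\langle\frac{g_4}{g}\right\rangle_n\leq2\cdot\left(\frac nL+L\,3^L\sqrt n\right)\cdot\frac3n=\frac6L+\frac{6L\,3^L}{\sqrt n}.$$
For $L=\lceil\frac14\log_3n\rceil$, the right-hand side is $O(1/\log n)$. (If knots are counted up to mirror image, replace the factor $2$ by~$4$.)

\section{Proof of Lemma~\ref{lem-2}: Random signs}

We begin by proving two inequalities, one for cutting and one for cancelling.
\begin{enumerate}
\item[(i)] Delete $d$ letters from a word $w$, in such a way that the remaining runs $u_1,\ldots,u_t$ of consecutive letters have even length. Then
$$g_4(K_w)\leq\frac d2+g_4(K_{u_1}\#\ldots\#K_{u_t}).$$
\item[(ii)] Let $u_1,\ldots,u_t$ be any words of weight less than $L$, and let $\eps_1,\ldots,\eps_t$ be independent, uniformly random signs. Then
$$\E\,g_4(K_{\eps_1u_1}\#\ldots\#K_{\eps_tu_t})\leq L\,3^L\sqrt t.$$
\end{enumerate}

For~(i), remove the $d$ corresponding bands from $\Sigma_w$. The plane $x=2j+\frac32$ meets no band except the $j$-th. Hence the planes belonging to the deleted letters decompose the remaining surface as a boundary connected sum of $\Sigma_{u_1},\ldots,\Sigma_{u_t}$. Removing a band changes the boundary by one oriented saddle move, and $d$ saddle moves between two knots form a cobordism of genus $d/2$.

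For~(ii), note that $K_{-u}$ is the inverse of $K_u$ in the smooth concordance group, by~(2). The connected sum therefore represents the class $\sum_uS_u[K_u]$, where $u$ runs over the words of weight less than $L$, and $S_u$ is the sum of those $\eps_i$ with $u_i=u$. Its 4-genus is at most $\sum_u|S_u|\,g(K_u)$. This sum has $1+N_1+\ldots+N_{L-1}\leq3^L$ terms. In each of them, $g(K_u)\leq L$ and
$$\E|S_u|\leq\sqrt{\E S_u^2}\leq\sqrt t,$$
because $\E\,\eps_i\eps_j=0$ for $i\neq j$. This proves~(ii).

Now choose $w=(\pm b_1,\ldots,\pm b_{2m})$ uniformly at random. Number the full twists of $\Sigma_w$ from $1$ to $n$, band after band, and group the letters into $m$ consecutive pairs. Delete every pair that carries a twist whose number is divisible by~$L$. At most $n/L$ pairs are deleted. The remaining runs $u_1,\ldots,u_t$ have even length, and $t\leq n$. Each run has weight less than $L$, since its twists bear consecutive numbers, none divisible by~$L$.

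Let $w'$ arise from $w$ by multiplying each run $u_i$ by a new independent random sign~$\eps_i$. For every fixed $w$, (i) and (ii) show that the mean of $g_4(K_{w'})$ over the $\eps_i$ is at most $n/L+L\,3^L\sqrt n$. On the other hand, the positions of the runs do not depend on the signs in $w$. So for every fixed choice of the $\eps_i$, the map $w\mapsto w'$ permutes our $4^m$ words. Thus $w'$ is uniformly distributed as well. This proves Lemma~\ref{lem-2}, and with it Theorem~\ref{thm}. \qed

\section{Supplement: Crossing number}

The mean of $g_4/g$ over the 2-bridge knots with crossing number $c$ also tends to zero. This variant is stated without proof in~\cite{BKLMR}, and its counterpart for the quotient of the two means is proved in~\cite{CLMR}. It follows from (i) and (ii) as well, once words are encoded by bits. We use the formula
$$c(K_w)=2|w|-\#\{j: b_jb_{j+1}>0\}$$
for the crossing number (see Section~2 in~\cite{ST}, where $a_j=(-1)^{j+1}b_j$).

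Put $r=c-1\geq3$ and let $y\in\{0,1\}^r$. To each $1$ in $y$, assign the letter $b=(-1)^z(\lfloor k/2\rfloor+1)$, where $z$ counts all zeros to its left, and $k$ counts the zeros directly preceding it. The substring $0^k1$ has length $2|b|$ if $k$ is odd and $2|b|-1$ if $k$ is even, and $b$ has the same sign as the previous letter exactly when $k$ is even. Call $y$ \emph{good} if it begins with an even number of zeros, ends in~$1$, and contains an even number of ones. By the formula above, good strings correspond bijectively to words $w$ with $b_1>0$ and $c(K_w)=c$. By (1) and~(2), the mean we seek is at most twice the mean over good strings. At least one eighth of all strings are good: let the first and last bits be~$1$, and use the second to adjust the parity.

Now let $y$ be uniformly random in $\{0,1\}^r$, and divide it into $t=\lceil r/L\rceil$ non-empty segments of length at most $L$. Call the first bit of a segment its \emph{switch}, and the rest its \emph{window}. Delete the letters assigned to switches. In each window that has letters, delete the first, and also the second if this is needed to leave an even number. At most $3t$ letters are deleted. The remaining runs are the words $u_i$ left in the windows, some of which may be empty.

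The substring $0^k1$ of a surviving letter lies inside its window. Hence $|u_i|<L$ and $u_i=\eps_iv_i$, where $v_i$ depends only on the $i$-th window, and the sign $\eps_i$ records the parity of the number of zeros before that window. When all windows are fixed, the $2^t$ settings of the switches produce each sign vector $(\eps_1,\ldots,\eps_t)$ exactly once. So~(ii) gives $\E\,g_4(K_{u_1}\#\ldots\#K_{u_t})\leq L\,3^L\sqrt t$.

By Chebyshev's inequality, $y$ has fewer than $r/4$ ones with probability at most $4/r$. For good strings of this kind we use $g_4/g\leq1$. For all other good strings we use $g\geq r/8$ and~(i). The mean of $g_4/g$ over the 2-bridge knots with crossing number $c$ is therefore at most
$$16\left(\frac4r+\frac8r\Bigl(\frac{3t}2+L\,3^L\sqrt t\Bigr)\right),$$
which is $O(1/\log c)$ for $L=\lceil\frac14\log_3c\rceil$. \qed

\end{document}
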